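\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Levi}{\mathcal{L}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\DeclareMathOperator{\re}{Re}

\title{Semipositive line bundles and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a line bundle on a projective manifold of dimension at least three.
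We show that $L$ need not carry a smooth metric of semipositive curvature,
even if its pull-back to a blow-up does.
\end{abstract}

\maketitle

\section{Introduction}

A line bundle on a compact complex manifold is called semipositive if it has a
smooth hermitian metric with semipositive curvature form. This notion lies
between semiampleness and nefness, both of which can be tested after blowing
up: if $\pi\colon \tilde X \to X$ is a birational morphism of projective
manifolds, then $L$ is semiample (resp.\ nef) if and only if $\pi^*L$ is.
For nefness this was extended to arbitrary compact complex manifolds by
P\u aun \cite{Pau98}. It is natural to ask whether semipositivity descends as
well. The weights of a semipositive metric on $\pi^*L$ are constant on the
fibres of $\pi$, so they define a continuous metric on $L$ with
plurisubharmonic weights, smooth outside a set of codimension at least two.

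In this paper we show that the answer is nevertheless negative:

\begin{theorem} \label{theoremmain}
For every $n \geq 3$ there exist a projective manifold $X$ of dimension $n$,
a submanifold $Y \subset X$ of codimension two and a nef and big line bundle
$L$ on $X$ with the following property: $L$ is not semipositive, but its
pull-back to the blow-up of $X$ along $Y$ is semipositive.
\end{theorem}

By the $\partial\overline\partial$-lemma this is a statement about the class
$c_1(L)$, so passing to a multiple of $L$ changes nothing.

Semipositive line bundles were studied by Fujita \cite{Fuj83}. His conjecture
that nef line bundles are semipositive would imply descent, but it is false
\cite{Yau74, DPS94}, even for nef and big line bundles, as shown by examples of
D.~Kim, of Boucksom--Eyssidieux--Guedj--Zeriahi \cite{BEGZ10} and of Koike
\cite{Koi21}. Filip and Tosatti \cite{FT18} found irrational classes on K3
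surfaces that contain a positive current with H\"older potentials and no smooth
semipositive form. We refer to \cite{Tos23} for a survey. To our knowledge, no
example was known in which semipositivity fails on a manifold and holds on one
of its modifications.

Theorem \ref{theoremmain} follows from a more precise result, which shows that
the obstruction to descent can occur at an arbitrarily high order of
differentiability.

\begin{theorem} \label{theoremCk}
For every integer $k \geq 2$ there exist a smooth projective threefold $X$, a
nef and big line bundle $L$ on $X$ and a composition
$\pi\colon \tilde X \to X$ of blow-ups with smooth centres such that
\begin{enumerate}[\upshape a)]
\item $\pi^*L$ has a semipositive metric of class $\sC^\infty$;
\item $L$ has a semipositive metric of class $\sC^k$;
\item $L$ has no semipositive metric of class $\sC^{k+1}$.
\end{enumerate}
\end{theorem}

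The obstruction itself is local and elementary. On $k+3$ lines through the
origin of $\C^2$ we prescribe potentials which extend to a strictly
plurisubharmonic function that is smooth on the blow-up of the origin, but
which do not extend to any function of class $\sC^{k+1}$. The difficulty is to
find a line bundle \emph{all} of whose semipositive metrics are forced to have
these restrictions.

For this we use Mumford's ruled surface \cite[I.10]{Har70}, whose tautological
bundle has only one semipositive metric up to scaling. Its class is rigid in
the sense of \cite{SSV23}; rigidity is also the source of the examples in
\cite{FT18}. We connect this surface to each of the lines by chains of rational
curves on which the line bundle has degree zero. These chains transport the
metric to the lines, and they keep the transcendental foliation of Mumford's
surface away from the point where the lines meet. In this way we obtain a
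reducible surface $Z$ in a fourfold, and semipositive metrics on open sets
covering $Z$.

Patching these metrics creates negative curvature. In Section
\ref{sectiongluing} we show that it is absorbed, after blowing up, by a
globally generated line bundle which is trivial on the strict transform of $Z$.
This step is modelled on Zariski's example \cite{Zar62} and on Koike's study of
its metrics \cite{Koi15}. The threefold $X$ is then a resolution of a
hypersurface containing $Z$.

One dimension higher, the same phenomenon occurs for birational maps that are
isomorphisms in codimension one:

\begin{corollary} \label{corollaryflop}
There exist a flop $X^- \dashrightarrow X^+$ of smooth projective fourfolds and
line bundles $L^\pm$ on $X^\pm$, having the same pull-back to a common
resolution, such that $L^+$ is semipositive and $L^-$ is not.
\end{corollary}

Our construction does not apply to surfaces, and we leave open whether
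semipositivity descends in dimension two.

\section{Basic notions}

We work over $\C$ and write line bundles additively. A metric is identified
with its local weights: the weight $\varphi$ in a holomorphic frame $h$ is
defined by $|h|^2=e^{-\varphi}$. Thus the difference of two metrics on the same
line bundle is a function. We denote by
$$
\Levi\varphi(v)=\sum_{a,b}
\frac{\partial^2\varphi}{\partial z_a\partial\overline z_b}\,v_a\overline v_b
$$
the Levi form of $\varphi$, evaluated on a tangent vector $v$ of type $(1,0)$.
A metric of class $\sC^k$, $k \geq 2$, is semipositive if
$\Levi\varphi \geq 0$. A line bundle is semipositive if it has a semipositive
metric of class $\sC^\infty$. We write $a \lesssim b$ if every point has a
neighbourhood on which $a$ is at most a constant multiple of $b$.

Hironaka's theorem \cite{Hir64} will be used in the following form. Consider a
projective variety together with finitely many non-zero ideal sheaves and
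finitely many rational maps to projective varieties. Then there is a birational
morphism from a projective manifold on which the ideals become invertible and
the maps become morphisms. It can be chosen to be an isomorphism over the open
set where the variety is smooth, the ideals are trivial and the maps are
defined. On a projective manifold, a non-zero ideal can be made invertible by a
sequence of blow-ups with smooth connected centres.

\begin{definition} \label{definitionnegligible}
Let $Z$ be a closed analytic subset of a complex manifold, and let
$f_1,\ldots,f_r$ be local generators of its ideal sheaf $\sI_Z$. We set
$$
|f|^2=\sum_j|f_j|^2, \qquad
\beta_Z(v)=\sum_j|df_j(v)|^2+|f|^2|v|^2 .
$$
A real function $\delta$ of class $\sC^1$ is \emph{negligible along $Z$} if
$$
|\delta|\lesssim |f|^2 \qquad\text{and}\qquad
|\partial\delta(v)|\lesssim |f|\,\beta_Z(v)^{1/2}.
$$
\end{definition}

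\begin{remark} \label{remarknegligible}
Every local section $h$ of $\sI_Z$ satisfies $|h|\lesssim|f|$ and
$|dh(v)|^2\lesssim\beta_Z(v)$. Hence $|f|$ and $\beta_Z$ are independent of the
generators up to locally bounded factors, and the following functions are
negligible along $Z$:
\begin{enumerate}[a)]
\item $\re(ahh')$ and $\re(ah\overline{h'})$, where $a$ is smooth and $h,h'$
are sections of $\sI_Z$;
\item any real $\sC^1$-function $\delta$ such that
$|\delta|+|\partial\delta|\lesssim|h|^2$ for a section $h$ of $\sI_Z$.
\end{enumerate}
In the complement of $Z$ the form $\beta_Z$ is positive definite, and every
real $\sC^1$-function is negligible.
\end{remark}

\section{Gluing metrics along a subvariety} \label{sectiongluing}

Throughout this section $P$ is a projective manifold, $Z \subsetneq P$ is a
closed algebraic subset, $M$ is a line bundle on $P$ and $k \geq 2$.

\subsection{The error term}

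\begin{lemma} \label{lemmaerror}
Let $(U_a)$ be a finite family of open subsets of $P$ covering $Z$, and let
$\psi_a$ be semipositive metrics of class $\sC^k$ on $M|_{U_a}$. Suppose that
$\psi_a-\psi_b$ is negligible along $Z$ on $U_a\cap U_b$ for all $a,b$.
Add to the family the set $U_\infty=P\setminus Z$, with an arbitrary smooth
metric $\psi_\infty$, and let $(\chi_a)$ be a smooth partition of unity
subordinate to the resulting cover of $P$. Then the metric
$$
\psi=\sum_a\chi_a\psi_a
$$
satisfies $-\Levi\psi\lesssim\beta_Z$.
\end{lemma}

\begin{proof}
Away from $Z$ this holds because $\beta_Z$ is positive definite. Near a point
$z\in Z$ only the indices $a$ with $z\in\operatorname{Supp}\chi_a$ contribute,
and $\infty$ is not among them. Fix one such index $b$ and set
$\delta_a=\psi_a-\psi_b$. Differentiating $\psi=\psi_b+\sum\chi_a\delta_a$ we
obtain
$$
\Levi\psi(v)=\sum_a\chi_a\,\Levi\psi_a(v)
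+\sum_a\Big(2\re\big(\partial\chi_a(v)\,\overline{\partial\delta_a(v)}\big)
+\delta_a\,\Levi\chi_a(v)\Big).
$$
The first sum is non-negative. The absolute value of the second one is bounded
by a constant multiple of
$|v|\,|f|\,\beta_Z(v)^{1/2}+|f|^2|v|^2\leq 2\beta_Z(v)$.
\end{proof}

\subsection{Absorbing the error}

\begin{notation} \label{notationA}
Choose very ample line bundles $A_1$ and $A_2$ on $P$ such that
$\sI_Z\otimes A_1$ is generated by global sections $s_1,\ldots,s_r$. Let
$t_0,\ldots,t_d$ be a basis of $H^0(P,A_2)$. Set $A=A_1+A_2$ and let
$g\in H^0(P,A)$ be any section. We consider the singular metric
$$
\lambda=\log\Big(|g|^2+\sum_{j,l}|s_jt_l|^2\Big)
$$
on $A$. It is smooth outside the zero set of the ideal
$\mathfrak a=(g)+\sI_Z$.
\end{notation}

\begin{lemma} \label{lemmaabsorb}
Every point of $P$ has a neighbourhood on which
$\Levi\lambda\geq\varepsilon\,\beta_Z$ outside the zero set of $\mathfrak a$,
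for some constant $\varepsilon>0$.
\end{lemma}

\begin{proof}
Up to renumbering we can trivialise the bundles near the given point so that
$t_0=1$. All constants below are uniform on a small fixed neighbourhood. Since
$A_2$ is very ample, we have $|v|^2\lesssim\sum_l|dt_l(v)|^2$. Let
$h=(h_\mu)$ be the vector with entries $g$ and $s_jt_l$. Then $|h|^2$ is
comparable to $|g|^2+|s|^2$, and Lagrange's identity gives
\begin{equation} \label{equationlagrange}
\Levi\lambda(v)=\frac1{|h|^4}\sum_{\mu<\mu'}
\big|h_\mu\,dh_{\mu'}(v)-h_{\mu'}\,dh_\mu(v)\big|^2 .
\end{equation}

{\em 1st case. $|g|\leq|s|$.}
The pairs $(s_j,s_jt_l)$ contribute the terms $|s_j|^4|dt_l(v)|^2$ to the sum
in \eqref{equationlagrange}. Hence
$\beta_Z(v)\lesssim|v|^2\lesssim\Levi\lambda(v)$.

{\em 2nd case. $|s|\leq|g|$.}
Set $a_j=g\,ds_j(v)-s_j\,dg(v)$. The pairs $(g,s_j)$ contribute $|a_j|^2$, and
the pairs $(g,s_jt_l)$ with $l\geq1$ contribute $|t_la_j+gs_j\,dt_l(v)|^2$.
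Therefore
$$
\sum_j\frac{|a_j|^2}{|g|^4}+\frac{|s|^2}{|g|^2}\,|v|^2
\lesssim\Levi\lambda(v).
$$
Since $g$ and $dg$ are bounded and
$$
ds_j(v)=\frac{a_j}{g}+\frac{s_j}{g}\,dg(v),
$$
both $|ds_j(v)|^2$ and $|s|^2|v|^2$ are bounded by a constant multiple of
$\Levi\lambda(v)$.
\end{proof}

\begin{proposition} \label{propositiongluing}
Let $\psi$ be as in Lemma \ref{lemmaerror}. Let $\nu\colon X\to P$ be a
morphism from a projective manifold which is birational onto its image. Suppose
that $\nu(X)\not\subset Z$ and that $\mathfrak a\cdot\sO_X=\sO_X(-G)$ is
invertible. Set
$$
H=\nu^*A-G, \qquad L=\nu^*M+mH .
$$
Then $\lambda$ induces a smooth metric $\lambda_H$ on $H$, and for $m\gg0$ the
following holds:
\begin{enumerate}[\upshape a)]
\item The $\sC^k$-metric $\varphi=\nu^*\psi+m\lambda_H$ on $L$ is
semipositive, and $L$ is nef and big.
\item Let $W\to X$ be a holomorphic map from a connected manifold whose image
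in $P$ is contained in $Z$, but not in $\{g=0\}$. Then the pull-back of
$\lambda_H$ to $W$ is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\gamma$ is a local equation of $G$, the functions $g/\gamma$ and
$s_jt_l/\gamma$ are holomorphic on $X$ and have no common zero. They define
global sections generating $H$ and the smooth metric
$$
\lambda_H=\log\Big(|g/\gamma|^2+\sum_{j,l}|s_jt_l/\gamma|^2\Big).
$$
The sections $s_jt_l$ embed $P\setminus Z$, so $H$ is nef and big.

Since $P$ is compact, Lemmas \ref{lemmaerror} and \ref{lemmaabsorb} give an
integer $m_0$ such that $\Levi(\psi+m\lambda)\geq0$ outside the zero set of
$\mathfrak a$ for all $m\geq m_0$. Thus $\Levi\varphi\geq0$ on $X\setminus G$,
and by continuity on all of $X$. In particular $\nu^*M+m_0H$ has non-negative
degree on every curve, so $L$ is nef and big for $m>m_0$. This proves a).

In the situation of b), the functions $s_jt_l/\gamma$ vanish on a dense open
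subset of $W$, hence on $W$. Therefore $g/\gamma$ has no zero on $W$, and there
$\lambda_H=\log|g/\gamma|^2$ is pluriharmonic.
\end{proof}

\section{A rigid metric} \label{sectionrigid}

Let $C$ be a smooth projective curve of genus two. Its fundamental group maps
onto a free group of rank two, so there exists a representation
$\pi_1(C)\to\mathrm{SU}(2)$ with dense image. Let $V$ be the associated flat
unitary vector bundle, and let $S$ be the ruled surface of lines in $V$. The
dual $L_S$ of the tautological subbundle inherits a smooth semipositive metric.
In a flat unitary trivialisation with fibre coordinate $\zeta$, its curvature
form is
$$
\theta=\ddbar\log(1+|\zeta|^2).
$$
In particular $\theta^2=0$, and the kernel of $\theta$ is the foliation given
locally by $\zeta=\mathrm{const}$. Since every orbit of $\pi_1(C)$ in $\PP^1$
is dense, every leaf is dense in $S$.

The argument for the next lemma is standard. We give it because we need the
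statement for generically finite covers of $S$.

\begin{lemma} \label{lemmarigid}
Let $p\colon W\to S$ be a surjective morphism from a smooth connected
projective surface. Let $f$ be a real function of class $\sC^2$ on $W$ such
that $p^*\theta+\ddbar f\geq0$. Then $f$ is constant.
\end{lemma}

\begin{proof}
The form $(p^*\theta+\ddbar f)\wedge p^*\theta=\ddbar f\wedge p^*\theta$ is
non-negative and has integral zero, so it vanishes. Integration by parts gives
$$
\int_W i\partial f\wedge\overline\partial f\wedge p^*\theta
=-\int_W f\,\ddbar f\wedge p^*\theta=0 .
$$
Let $S'\subset S$ be a dense Zariski open set over which $p$ is finite and
\'etale. The integrand on the left is non-negative, so on $p^{-1}(S')$ the
function $f$ is locally constant along the preimages of the leaves. For every
$j\geq1$ the continuous function
$$
F_j\colon S'\to\mathbb R, \qquad z\mapsto\sum_{p(z')=z}f(z')^j
$$
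is therefore locally constant along the leaves.

A leaf is dense, so it meets $S\setminus S'$ in a set which is closed and
discrete for the leaf topology. Its intersection with $S'$ is thus connected
and dense in $S'$, and all the $F_j$ are constant. Hence $f$ takes only
finitely many values on the connected dense set $p^{-1}(S')$, which proves the
lemma.
\end{proof}

\begin{notation} \label{notationframe}
Fix a point $c_0\in C$ and a local coordinate $c$ centred at $c_0$. Choose
rational sections $v_0,v_1$ of $V$ which are regular at $c_0$ and agree modulo
$c^2$ with a flat orthonormal frame. They form a frame over a Zariski
neighbourhood $C^\circ$ of $c_0$, and
$$
\C\times C^\circ\to S,\qquad(\xi,z)\mapsto[v_0(z)+\xi v_1(z)]
$$
is an isomorphism onto an open set $S^\circ\subset S$. The frame dual to
$v_0+\xi v_1$ trivialises $L_S$ over $S^\circ$. It identifies $L_S$ with
$\sO_S(D_S)$ for a divisor $D_S$ supported outside $S^\circ$. In this frame the
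metric has the weight $u=\log\|v_0+\xi v_1\|^2$. By the choice of $v_0$ and
$v_1$ there is a smooth function $a$ near $\C\times\{c_0\}$ such that
\begin{equation} \label{equationu}
u=\log(1+|\xi|^2)+\re(a\,c^2).
\end{equation}
\end{notation}

\section{The construction}

From now on we fix an integer $k\geq2$. The index $i$ runs from $0$ to $k+2$.

\subsection{The local model}

Choose real numbers $0=\alpha_0<\alpha_1<\ldots<\alpha_{k+2}<\pi$. On $\C^2$
with coordinates $x,y$ we set
$$
x_i=x\cos\alpha_i+y\sin\alpha_i,\qquad
y_i=-x\sin\alpha_i+y\cos\alpha_i,
$$
so that $r^2:=|x|^2+|y|^2=|x_i|^2+|y_i|^2$. Let $\ell_i\subset\PP^2$ be the
closure of the line $\{y_i=0\}$. We put
$$
\xi_0=x+x^k,\qquad \xi_i=x_i\quad(i\geq1).
$$
The potential that we prescribe on $\ell_i$ is $\log(1+|\xi_i|^2)$. For
$i\geq1$ this is the restriction of $\log(1+r^2)$. For $i=0$ it differs from
that restriction by
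\begin{equation} \label{equationw}
w(x):=\log\frac{1+|x+x^k|^2}{1+|x|^2}
=2\re(x^k\overline x)+O(|x|^{k+2}).
\end{equation}
Let $\kappa$ be a real smooth function on $\PP^1$ which is equal to $1$ near
the direction of $\ell_0$ and to $0$ near the directions of the other lines.
Set
$$
\Phi(x,y)=\log(1+r^2)+\kappa([x:y])\,w(x),\qquad\Phi(0)=0 .
$$

\begin{lemma} \label{lemmalocal}
There exists a ball $\BB\subset\C^2$ centred at the origin such that the
following holds:
\begin{enumerate}[\upshape a)]
\item The function $\Phi$ is of class $\sC^k$ and strictly plurisubharmonic on
$\BB$. Its pull-back to the blow-up of the origin is of class $\sC^\infty$.
\item For every $i$ we have
$$
\Phi-\log(1+|\xi_i|^2)=a_i|y_i|^2+\delta_i
$$
on $\BB$, where $a_i$ is smooth and
$|\delta_i|+|\partial\delta_i|\lesssim|y_i|^2$.
\item No function of class $\sC^{k+1}$ near the origin agrees with $\Phi$ on
all the lines $\ell_i$.
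\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives of order $j$ of $\kappa([x:y])$ are $O(r^{-j})$. By
\eqref{equationw} the derivatives of order $j\leq k$ of $\kappa w$ are
$O(r^{k+1-j})$. Hence $\kappa w$ is of class $\sC^k$ and its Levi form vanishes
at the origin. Moreover $\kappa$ and $w$ are both smooth on the blow-up. This
proves a).

{\em Proof of b).} Set $\kappa_0=\kappa-1$ and $\kappa_i=\kappa$ for $i\geq1$.
Then
$$
\Phi-\log(1+|\xi_i|^2)=\log\Big(1+\frac{|y_i|^2}{1+|x_i|^2}\Big)+\kappa_iw .
$$
The first term is a smooth multiple of $|y_i|^2$. The function
$\delta_i:=\kappa_iw$ vanishes on an open cone around $\ell_i$, and outside
this cone we have $r\lesssim|y_i|$. Since
$|\delta_i|+|\partial\delta_i|\lesssim r^k$ and $k\geq2$, the statement
follows.

{\em Proof of c).} Suppose that such a function exists. Subtracting
$\log(1+r^2)$ we obtain a function $R$ of class $\sC^{k+1}$ which is equal to
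$w$ on $\ell_0$ and vanishes on the other lines. For real $\alpha$, consider
the Taylor polynomial of order $k+1$ of
$$
t\mapsto R(t\cos\alpha,\,t\sin\alpha),\qquad t\in\C .
$$
The coefficient of $t^k\overline t$ is a homogeneous polynomial of degree $k+1$
in $(\cos\alpha,\sin\alpha)$. It vanishes in the $k+2$ distinct directions
$\alpha_1,\ldots,\alpha_{k+2}$, so it is zero. Yet by \eqref{equationw} its
value at $\alpha_0$ is $1$, a contradiction.
\end{proof}

\subsection{A configuration of surfaces}

Choose distinct points $\tau_i\in\PP^1$, and let $B$ be the blow-up of
$C\times\PP^1$ at the points $(c_0,\tau_i)$. Denote by $e_i$ the exceptional
curves, by $e$ the strict transform of $\{c_0\}\times\PP^1$ and by $C_i$ the
strict transform of $C\times\{\tau_i\}$. The curves $e,e_i,C_i$ form a chain:
$e$ and $C_i$ are disjoint, and we write
$$
e\cap e_i=\{b_i\},\qquad e_i\cap C_i=\{b_i'\}.
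$$
The projection $q\colon B\to C$ contracts $e$ and $e_i$ to $c_0$ and is an
isomorphism on $C_i$.

In the fourfold $P_0=\PP^2\times B$ we consider the reducible surfaces
$$
T_i=\ell_i\times(e\cup e_i\cup C_i)
$$
and the Zariski open set $P^\circ=\C^2\times q^{-1}(C^\circ)$. Every component
of $T_i$ meets $P^\circ$, and
\begin{equation} \label{equationGamma}
T_i\cap T_j=\Gamma:=\{0\}\times e\ \subset P^\circ\qquad\text{for }i\neq j.
\end{equation}
Using Notation \ref{notationframe} we define morphisms
$$
p_i=(\xi_i,q)\colon P^\circ\to\C\times C^\circ=S^\circ .
$$
The modifications of $P_0$ below are isomorphisms over $P^\circ$. We keep the
notation $T_i$ for the closure of $T_i\cap P^\circ$ in any of them, so
\eqref{equationGamma} remains true.

\begin{lemma} \label{lemmabundle}
There exist a projective manifold $P$, a birational morphism $P\to P_0$ that is
an isomorphism over $P^\circ$, and a divisor $D$ on $P$ supported outside
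$P^\circ$, such that for every $i$ the map $p_i$ extends to a morphism $P\to S$
and
$$
D=p_i^*D_S
$$
on an open neighbourhood $\Omega_i$ of $T_i$.
\end{lemma}

\begin{proof}
Let $P_1\to P_0$ be a smooth model, isomorphic over $P^\circ$, on which all the
$p_i$ are morphisms. On $P_1$ we write $p_i^*D_S=D_i^+-D_i^-$ with effective
divisors $D_i^\pm$ supported outside $P^\circ$. The ideals
$$
\mathfrak b_i^\pm=\sO_{P_1}(-D_i^\pm)+\sI_{T_i}
$$
are trivial on $P^\circ$. Choose a smooth model $P\to P_1$, isomorphic over
$P^\circ$, on which they become invertible, say
$\mathfrak b_i^\pm\cdot\sO_P=\sO_P(-G_i^\pm)$.

The image of $G_i^\pm$ in $P_1$ lies in $T_i\setminus P^\circ$. By
\eqref{equationGamma} the divisor $G_i^\pm$ is therefore disjoint from $T_j$
for $j\neq i$.

Near a point of $T_i\subset P$, let $\gamma$ be an equation of $G_i^\pm$, let
$h$ be the pull-back of an equation of $D_i^\pm$, and let $f_1,\ldots,f_r$ be
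the pull-backs of generators of $\sI_{T_i}\subset\sO_{P_1}$. The functions
$h/\gamma$ and $f_j/\gamma$ are holomorphic and have no common zero. The
$f_j/\gamma$ vanish on $T_i\cap P^\circ$, hence on $T_i$, so $h/\gamma$ is a
unit at our point. Thus $G_i^\pm$ coincides with the pull-back of $D_i^\pm$
near $T_i$, and we can take
$$
D=\sum_i(G_i^+-G_i^-). \qedhere
$$
\end{proof}

\subsection{The metrics}

Set $M=\sO_P(D)$ and $Z=\bigcup_iT_i\subset P$. The line bundle $M$ is
canonically trivial over $P^\circ$.

On the open set
$$
U_i=\Omega_i\setminus\bigcup_{j\neq i}T_j
$$
we have $M=p_i^*L_S$. Let $\psi_i$ be the pull-back of the metric on $L_S$. It
is smooth, its curvature is $p_i^*\theta\geq0$, and its weight over $P^\circ$
is $u\circ p_i$.

Let $B'\subset B$ be an open neighbourhood of $e$ which is disjoint from all
the curves $C_i$ and which is mapped by $q$ into a small disc around $c_0$. On
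$$
U_*=\BB\times B'\subset P^\circ
$$
let $\psi_*$ be the metric with weight $\Phi(x,y)$. It is semipositive and of
class $\sC^k$ by Lemma \ref{lemmalocal},a). The sets $U_*$ and $U_i$ cover $Z$,
and $U_*$ is the only one that meets $\Gamma$.

\begin{lemma} \label{lemmacompatible}
The differences of the metrics $\psi_*,\psi_0,\ldots,\psi_{k+2}$ are negligible
along $Z$.
\end{lemma}

\begin{proof}
For $i\neq j$ the set $U_i\cap U_j$ does not meet $Z$, so there is nothing to
prove. On $U_*\cap U_i$ the set $Z$ is contained in $\ell_i\times(e\cup e_i)$.
Thus $y_i$ and $c\circ q$ are sections of $\sI_Z$ there. By \eqref{equationu}
and Lemma \ref{lemmalocal},b) we have
$$
\psi_*-\psi_i=a_i|y_i|^2+\delta_i-\re\big((a\circ p_i)\,(c\circ q)^2\big),
$$
and each of the three terms is negligible by Remark \ref{remarknegligible}.
\end{proof}

We can therefore glue these metrics as in Lemma \ref{lemmaerror}. Since
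negligible functions vanish on $Z$, the resulting $\sC^k$-metric $\psi$ on $M$
has the following properties:
\begin{enumerate}[(M1)]
\item On $T_i$ it is the pull-back by $p_i$ of the metric on $L_S$. (Along
$\Gamma$ this follows by continuity.)
\item In a neighbourhood of $\Gamma$ its weight is $\Phi$.
\item Its pull-back to a manifold $W$ by a holomorphic map $W\to P$ is smooth
whenever the composition $W\to\PP^2$ factors through the blow-up of the origin.
\end{enumerate}
The last property follows from Lemma \ref{lemmalocal},a), because $\psi_*$ is
the only one of the glued metrics that is not smooth.

\section{Proof of Theorems \ref{theoremmain} and \ref{theoremCk}}

\begin{proof}[Proof of Theorem \ref{theoremCk}]
{\em Step 1. The threefold.}
We mark finitely many points of $Z\cap P^\circ$: a point $z_0\in\Gamma$
different from all the $(0,b_i)$, and one point with non-zero
$\C^2$-coordinate on each of the curves
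\begin{equation} \label{equationcurves}
\ell_i\times\{b_i\},\qquad\ell_i\times\{b_i'\}.
\end{equation}
Every component of $Z$ contains a marked point. Near a marked point the set $Z$
lies in a smooth hypersurface of $P$, namely $\C^2\times e$ in the case of
$z_0$ and $\ell_i\times B$ in the other cases.

We use Notation \ref{notationA}, with a section $g$ that does not vanish at any
marked point. Let $X_1\subset P$ be a general member of the linear system
spanned by the sections $s_jt_l$. It contains $Z$. The system embeds
$P\setminus Z$, so $X_1\setminus Z$ is smooth and irreducible by Bertini's
theorem. Since $\dim Z=2$, the threefold $X_1$ is irreducible and reduced.
The $s_jt_l$ generate $\sI_Z\otimes A$, so at each marked point one of them has
a non-zero differential. Thus $X_1$ is smooth at the marked points.

Let $X\to X_1$ be a resolution on which $\mathfrak a$ becomes invertible, and
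which is an isomorphism over the open set
$$
X^\circ=(X_1)_{\mathrm{reg}}\cap P^\circ\cap\{g\neq0\}.
$$
We regard $X^\circ$ as a subset of $X$; it contains the marked points. We apply
Proposition \ref{propositiongluing} to the morphism $\nu\colon X\to P$ and
obtain a nef and big line bundle $L$ with a semipositive $\sC^k$-metric
$$
\varphi=\nu^*\psi+m\lambda_H .
$$
This proves statement b).

{\em Step 2. The pull-back is semipositive.}
The ideal of the origin $0\in\PP^2$ generates a non-zero ideal on $X$. Let
$\pi\colon\tilde X\to X$ be a sequence of blow-ups with smooth connected
centres that makes it invertible. Then $\tilde X\to\PP^2$ factors through the
blow-up of the origin. By (M3) the semipositive metric $\pi^*\varphi$ is
smooth, which proves statement a).

{\em Step 3. All semipositive metrics have the same restrictions.}
Let $\varphi'$ be any semipositive metric of class $\sC^2$ on $L$, and consider
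the function $f=\varphi'-\varphi$ on $X$. We claim that $f$ is constant on
$T_i\cap X^\circ$ for every $i$.

Let $W$ be a resolution of the closure in $X$ of
$(\ell_i\times C_i)\cap X^\circ$. The morphism $p\colon W\to S$ induced by
$p_i$ is surjective. By (M1) and Proposition \ref{propositiongluing},b), the
curvature of $\varphi$ pulls back to $p^*\theta$. Hence
$p^*\theta+\ddbar f\geq0$ on $W$, and by Lemma \ref{lemmarigid} the function
$f$ is equal to a constant $\sigma_i$ on $(\ell_i\times C_i)\cap X^\circ$.

Let now $t\in\ell_i$ be a general point. Each of the curves
\eqref{equationcurves} contains a marked point, so $(t,b_i)$ and $(t,b_i')$
belong to $X^\circ$. The map $p_i$ is constant on $\{t\}\times e_i$ and on
$\{t\}\times e$. Using again (M1) and Proposition \ref{propositiongluing},b),
we see that $\varphi$ is flat on the normalised strict transforms of these two
compact curves. Thus $f$ is subharmonic, hence constant, on each of them. The
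first curve meets $\ell_i\times C_i$ in $(t,b_i')$, and the two curves meet
each other in $(t,b_i)$. Both constants are therefore equal to $\sigma_i$. The
claim follows by continuity.

{\em Step 4. The contradiction.}
Suppose now that $\varphi'$ is of class $\sC^{k+1}$. By (M2), near $z_0$ the
weight of $\varphi'$ is the sum of $\Phi+f$ and a smooth function. Hence
$$
F=\Phi+f-f(z_0)
$$
is of class $\sC^{k+1}$ on a neighbourhood of $z_0$ in $X$. The point $z_0$
lies on every $T_i$, so by Step 3 we have $F=\Phi$ on all the surfaces
$\ell_i\times e$ near $z_0$.

The tangent planes of these surfaces span the tangent space of $\C^2\times e$
at $z_0$, which is thus equal to the tangent space of $X$. Let $\tau$ be a
local holomorphic function on $B$ that restricts to a coordinate on $e$ centred
at the image of $z_0$. Then $(x,y,\tau)$ are local coordinates on $X$ at $z_0$,
in which $\ell_i\times e$ is the plane $\{y_i=0\}$. The restriction of $F$ to
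$\{\tau=0\}$ is a function of class $\sC^{k+1}$ near $0\in\C^2$ which agrees
with $\Phi$ on all the lines $\ell_i$. This contradicts Lemma
\ref{lemmalocal},c) and proves statement c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Suppose first that $n=3$. In the sequence of blow-ups given by Theorem
\ref{theoremCk}, consider the last threefold on which the pull-back of the line
bundle is not semipositive. Call this threefold $X$ and the nef and big line
bundle $L$. If the centre of the next blow-up is a curve, we are done.

If it is a point $z$, let $X'\to X$ be the blow-up of a smooth connected curve
through $z$. The ideal of $z$ generates on $X'$ the ideal of the fibre over
$z$, which is a smooth rational curve. The blow-up $X''\to X'$ of this fibre
therefore dominates the blow-up of $z$, so the pull-back of $L$ to $X''$ is
semipositive. Hence one of the two blow-ups $X''\to X'$ and $X'\to X$ has the
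required property.

For $n>3$ we take the product of a three-dimensional example with $\PP^{n-3}$
and the line bundle $L\boxtimes\sO(1)$. It is nef and big, and its pull-back to
the blow-up of $Y\times\PP^{n-3}$ is semipositive. It is not semipositive
itself, since its restriction to $X\times\{\mathrm{pt}\}$ is $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollaryflop}]
Let $(X,Y,L)$ be a three-dimensional example from Theorem \ref{theoremmain},
and let $E$ be the exceptional divisor of the blow-up $\tilde X\to X$ of $Y$.
Let $X^-$ be the blow-up of $X\times\PP^1$ along $Y\times\{0\}$, and let $W$ be
the blow-up of $X^-$ along the strict transform of $Y\times\PP^1$. Performing
the two blow-ups in the opposite order, we see that $W$ is also the blow-up of
$\tilde X\times\PP^1$ along $E\times\{0\}$. The exceptional divisor of
$W\to X^-$ is the strict transform of $E\times\PP^1$, a
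$\PP^1\times\PP^1$-bundle over $Y$.

The elementary transformation of $\tilde X\times\PP^1$ along $E\times\{0\}$
blows down this divisor along its other ruling and yields a $\PP^1$-bundle
$X^+\to\tilde X$. Thus $X^-\dashrightarrow X^+$ is a family of Atiyah flops
over $Y$. Let $L^\pm$ be the pull-backs of $L$. The line bundle $L^+$ is
semipositive, because $X^+\to X$ factors through $\tilde X$. The line bundle
$L^-$ is not, because its restriction to $X\times\{\infty\}\subset X^-$ is $L$.
\end{proof}

\end{document}
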